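\documentclass[aps,prd,amsmath,amssymb]{revtex4}
\newcommand{\Prob}{\mathcal P}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Exact \& uniform solutions for the coherence vector description of damped neutrino oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Magnus treatment of the two-flavor Quantum Kinetic Equations needs separate expansions for adiabatic and non-adiabatic conversions, and it neglects collisions. We remove both restrictions. For a linear resonance with arbitrary adiabaticity, damping and repopulation we show that the conversion probability is exactly proportional to an inverse Sommerfeld factor. For pure damping we evaluate it as the limit of an explicit three-term recursion. We also prove that it always lies between the rate equation value and the Landau--Zener value, as had been observed numerically for pure damping. For generic potentials with one resonance and no repopulation we derive a single formula whose error is bounded uniformly in the strengths of both the mixing and the damping.
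\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A neutrino in a hot or dense medium changes flavor by coherent oscillation and loses coherence by scattering. The competition between the two matters most at a resonance \cite{MSW}, where the medium makes the mixing maximal. Both processes are contained in the Quantum Kinetic Equations (QKE) for the density matrix \cite{QKE}, which for two flavors describe the damped precession of a coherence vector.

Hollenberg and P\"as \cite{HP} treated these equations with the Magnus expansion, which had earlier been applied to neutrino wave functions \cite{Magnus}. They obtained one first-order solution for adiabatic and another for non-adiabatic conversions, both for generic potentials, and left collisions as an open problem.

Without collisions, the probability for a linear resonance is the Landau--Zener expression \cite{LZ}. It was applied to neutrinos in Ref.~\cite{Parke} and justified for general profiles in Ref.~\cite{Hagedorn}. With strong damping the QKE reduce to a rate equation \cite{BVW}, whose result for a linear resonance is Kayanuma's formula \cite{Kayanuma}. If the damping is due entirely to decay or repopulation, Akulin and Schleich showed that the Landau--Zener probability is unchanged \cite{AS}. Recent work on sterile neutrino production uses rate equations, checked against numerical solutions \cite{Akita} or justified for weak conversion or quasi-stationary evolution \cite{Chun}.

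Between these limits less is known. There are perturbation series \cite{Kayanuma} and approximate interpolating formulae \cite{Lacour,Lucas}. Ho, Ungur and Chibotaru \cite{Ho} found numerically that the probability for pure damping lies between the Landau--Zener and Kayanuma values. Rigorous adiabatic results cover dephasing in the instantaneous energy basis \cite{Avron}, which differs from collisional damping in the flavor basis, or small dissipators at a fixed gap \cite{Joye}. Closest in method is the work of Benza and Strini \cite{Benza}. They reduced the undamped coherence vector equations to a Whittaker equation by Fourier transformation, but treated damping only through large-time asymptotics. We know of no exact expression for the probability at arbitrary pure damping, no proof of the bounds, and no error estimate that is uniform in both damping and adiabaticity.

The present paper supplies all three. Section \ref{tools} fixes the equations and the tools. In section \ref{linear} we solve the linear resonance, Eqs.~(\ref{dual}) and (\ref{explicit}), and prove the bounds, Eq.~(\ref{bounds}). In section \ref{generic} we derive the uniform formula for generic potentials, Eq.~(\ref{uniform}). Section \ref{limits} explains how to evaluate the results, recovers the known limits and states what remains open.

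\section{Notation and mathematical tools}\label{tools}

We consider one momentum mode of two flavors $\nu_a$, $\nu_b$. As in Ref.~\cite{HP}, the Hamiltonian is $H=\frac12(\beta\sigma_x+\lambda\sigma_z)$ with
\begin{equation}
\beta=\frac{\Delta m^2}{2p}\sin2\theta_0,\qquad \lambda=-\frac{\Delta m^2}{2p}\cos2\theta_0+V,
\end{equation}
where $V(t)$ is a given potential. Collisions damp the coherences at a rate $D$ and repopulate $\nu_a$ at a rate $R$. With $\Pi$ the projector on $\nu_a$, the QKE are
\begin{equation}
\dot\rho=-i[H,\rho]-D\{\Pi,\rho\}+(2D-R)\,\Pi\rho\Pi,\qquad 0\le R\le 2D. \label{master}
\end{equation}
The restriction on $R$ expresses complete positivity. For $R>0$, $\rho$ denotes the deviation from equilibrium, and the equilibrium density matrix is taken to be a constant multiple of the identity.

Write $\rho=\frac12(P_0+\vec P\cdot\vec\sigma)$ and let $n_a$, $n_b$ be the diagonal entries, so that $P_z=n_a-n_b$. Then
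\begin{align}
\dot P_x&=-DP_x-\lambda P_y, & \dot n_a&=\tfrac12\beta P_y-Rn_a,\nonumber\\
\dot P_y&=\lambda P_x-DP_y-\beta(n_a-n_b), & \dot n_b&=-\tfrac12\beta P_y. \label{comp}
\end{align}
For pure damping, $R=0$, the coherence vector obeys a closed equation,
\begin{equation}
\dot{\vec P}=S\vec P,\qquad S=\begin{pmatrix}-D&-\lambda&0\\ \lambda&-D&-\beta\\ 0&\beta&0\end{pmatrix}, \label{bloch}
\end{equation}
whose propagator we call $U(t,t_0)$. The case $D=0$ is that of Ref.~\cite{HP}.

The signs of $\beta$ and $\lambda$ can be reversed by reflections of $P_x$ and $P_y$. We therefore take $\beta>0$, place the resonance at $t=0$, and choose the unit of time so that $\dot\lambda(0)=1$. The adiabaticity is measured by
\begin{equation}
\delta=\tfrac12\beta(0)^2=\frac{1}{2|\gamma_{\rm res}|},
\end{equation}
where $\gamma_{\rm res}$ is the parameter of Ref.~\cite{HP}. In other units, every rate is to be divided by $|\dot\lambda(0)|^{1/2}$.

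Our first tool is that the evolution is a contraction. With $\vec P_\perp=(P_x,P_y)$,
\begin{equation}
\frac{d}{dt}\left(|\vec P_\perp|^2+2n_a^2+2n_b^2\right)=-2D|\vec P_\perp|^2-4Rn_a^2\le0. \label{contract}
\end{equation}
For $R=0$ this gives $\|U\|\le1$, and $\int D|\vec P_\perp|^2dt\le\frac12$ for a unit initial vector. By variation of constants, a trial function with residual $\vec r=\dot{\vec P}_{\rm tr}-S\vec P_{\rm tr}$ satisfies
\begin{equation}
|\vec P-\vec P_{\rm tr}|(t)\le|\vec P-\vec P_{\rm tr}|(t_0)+\int_{t_0}^t|\vec r\,|\,dt'. \label{duhamel}
\end{equation}
We also use adjoint solutions $\vec Q(t)=U(t_1,t)^T\vec Q(t_1)$, which obey $\dot{\vec Q}=-S^T\vec Q$. The matrix $S^T$ is $S$ with the $y$ axis reflected. Every estimate for $\vec P$ therefore has a time-reversed counterpart for $\vec Q$.

Our second tool is the Liouville--Green theorem (Ref.~\cite{Olver}, Ch.~6, Theorem 11.1). Let $q(u)$ be holomorphic and nonzero, and put $\xi=\int q^{1/2}du$. Then $y_{uu}+qy=0$ has a solution $q^{-1/4}e^{i\xi}(1+\varepsilon)$ with
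\begin{equation}
|\varepsilon|,\ |q^{-1/2}\varepsilon_u|\le e^{\mathcal V}-1,\qquad \mathcal V=\int\left|q^{-1/4}(q^{-1/4})_{uu}\,du\right|.
\end{equation}
The integral runs from $u$ to the reference point at infinity, along a path on which $\Im\xi$ does not decrease. If $q=1+\delta/u+O(u^{-3/2})$ on the Riemann surface of $\ln u$, straight rays give $\mathcal V=O(|u|^{-2})$ in every closed subsector of $-\pi<\arg u<2\pi$.

\section{Exact solution for a linear resonance}\label{linear}

Let $\lambda=t$, and let $\beta$, $D>0$ and $R$ be constant. We seek
\begin{equation}
\Prob=1-\lim_{t_0\to-\infty,\ t_1\to\infty}n_b(t_1),\qquad \rho(t_0)=\mathrm{diag}(0,1). \label{defP}
\end{equation}
For $R=0$ this is the flavor conversion probability, and $U_{zz}\to1-2\Prob$. For $R>0$ it is the fraction of a deficit of $\nu_b$ that the resonance fills. The existence of the limit will follow from the construction.

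A Laplace transformation turns multiplication by $t$ into a derivative and makes the population equations algebraic. This leads us to the system
\begin{equation}
y'=(s+D)\,x,\qquad x'=-[s+D+B(s)]\,y,\qquad B(s)=\frac{\delta}{s}+\frac{\delta}{s+R}, \label{xy}
\end{equation}
where a prime denotes $d/ds$. In the variable $u=\frac12s^2+Ds$ it becomes a radial Schr\"odinger equation,
\begin{equation}
y_{uu}+qy=0,\qquad x=y_u,\qquad q=1+\frac{B(s)}{s+D}=1+\frac{\delta}{u}+O(u^{-3/2}). \label{schr}
\end{equation}

Put $\Phi=u+\delta\ln s$. By the Liouville--Green theorem, applied to $u$ and to $-u$, there is for each integer $k$ a unique solution $Y_k=(x,y)$ with
\begin{equation}
Y_k=e^{\pm i\Phi}\left[(\pm i,1)+O(1/s)\right],\qquad \left|\arg s-\frac\pi4-\frac{k\pi}2\right|<\frac{3\pi}4. \label{Yk}
\end{equation}
The upper sign applies to even $k$, and the estimate is uniform on closed subsectors. Each $Y_k$ decays along the central ray of its sector. On the positive axis $Y_{-1}=\bar Y_0$.

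The origin is a regular singular point with a nilpotent residue matrix. Near it every solution has the form
\begin{equation}
x=x_0-\kappa y_0\ln s+O(s\ln s),\qquad y=y_0+O(s\ln s), \label{origin}
\end{equation}
where $\kappa=2\delta$ for $R=0$ and $\kappa=\delta$ for $R>0$. The solution with $(x_0,y_0)=(1,0)$ is real and analytic at the origin. We call it $Y_{\rm reg}$. From now on $x_0$ and $y_0$ refer to $Y_0$.

The flux $j=\Im(x\bar y)$ is constant on real intervals free of poles. For $Y_0$ on the positive axis, Eq.~(\ref{Yk}) gives $j=1$. Hence $\Im(x_0\bar y_0)=1$, and in particular $y_0\ne0$. Comparing data at the origin, we find
\begin{equation}
Y_{\rm reg}=\frac{\bar y_0Y_0-y_0Y_{-1}}{2i},\qquad A\equiv\lim_{s\to+\infty}\left(x_{\rm reg}^2+y_{\rm reg}^2\right)=|y_0|^2. \label{A}
\end{equation}
The number $1/A$ is the $s$-wave Sommerfeld factor of Eq.~(\ref{schr}).

We now construct a solution of the QKE. Take $(x,y)=Y_0/y_0$ and define
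\begin{equation}
\langle g\rangle(t)=\frac1\pi\lim_{\epsilon\downarrow0}\Im\int_{i\epsilon}^{i\infty}e^{st}g(s)\,ds.
\end{equation}
On the imaginary axis $x$ and $y$ are $O(e^{-D|s|})$ at infinity. Since $y(0)=1$ is real, the limit also exists for $g=y/s$. We have $\partial_t\langle g\rangle=\langle sg\rangle$. Integration by parts, with Eq.~(\ref{origin}) and $\Im(x_0/y_0)=1/A$, gives
\begin{equation}
t\langle y\rangle=-\langle y'\rangle,\qquad t\langle x\rangle=-\langle x'\rangle-\frac1{\pi A}+\frac\kappa2. \label{parts}
\end{equation}
Now set
\begin{equation}
P_x=\langle x\rangle,\quad P_y=\langle y\rangle,\quad
n_a=\frac\beta2\Big\langle\frac y{s+R}\Big\rangle+c_a,\quad
n_b=-\frac\beta2\Big\langle\frac ys\Big\rangle+\frac1{\pi\beta A}-\frac\beta4, \label{solution}
\end{equation}
with $c_a=\beta/4$ for $R=0$ and $c_a=0$ for $R>0$. The population equations in (\ref{comp}) hold by construction. The two identities (\ref{parts}), combined with Eq.~(\ref{xy}), are the equations for $P_x$ and $P_y$. The constants in $n_a$ and $n_b$ absorb the boundary term.

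To find the large-time behavior, write $y(i\omega)=e^{-\omega}+\omega g(\omega)$ with $g$ integrable. The Riemann--Lebesgue lemma gives $\langle y/s\rangle=\pi^{-1}\arctan t+o(1)$ as $t\to\pm\infty$. It also shows that $P_x$ and $P_y$ vanish in both limits and that $n_a(-\infty)=0$. Thus
\begin{equation}
n_b(-\infty)=\frac1{\pi\beta A},\qquad n_b(+\infty)=\frac1{\pi\beta A}-\frac\beta2.
\end{equation}
By Eq.~(\ref{contract}), the solution that starts from $\mathrm{diag}(0,n_b(-\infty))$ at $t_0$ stays within $o(1)$ of (\ref{solution}) at all later times as $t_0\to-\infty$. The limit (\ref{defP}) therefore exists, and for all $\delta>0$, $D>0$ and $0\le R\le2D$,
\begin{equation}
\Prob=\pi\delta A. \label{dual}
\end{equation}

For $R=0$ we can compute $A$ explicitly. The idea of reading off a connection coefficient from high-order Taylor coefficients is classical, see e.g.\ Ref.~\cite{Schafke}. The solution $Y_{\rm reg}$ is now entire, and so are
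\begin{equation}
f=e^{-iu}(x_{\rm reg}-iy_{\rm reg})=\sum_{n\ge0}f_n(\delta)s^n,\qquad \chi=e^{-iu}(x_{\rm reg}+iy_{\rm reg}). \label{fdef}
\end{equation}
Equation (\ref{xy}) becomes $s\chi'=i\delta(\chi-f)$ and $sf'=-2is(s+D)f+s\chi'$. The first of these gives $\chi_n=-i\delta f_n/(n-i\delta)$, and the second then gives
\begin{equation}
f_n=-\frac{2i(n-i\delta)}{n^2}\left(Df_{n-1}+f_{n-2}\right),\qquad f_0=1,\quad f_{-1}=0. \label{rec}
\end{equation}
At $\delta=0$ these are the Taylor coefficients of $e^{-2iu}$.

In every direction $Y_{\rm reg}$ is a combination of two consecutive $Y_k$ for which (\ref{Yk}) holds. Hence $|f|\le C(1+|e^{-2iu}|)$ for $|s|\ge1$. Near the ray $\arg s=\pi/4$, Eq.~(\ref{A}) gives the sharper statement
\begin{equation}
f=y_0\,s^{-i\delta}e^{-2iu}\,[1+O(1/s)].
\end{equation}
Apply Cauchy's formula for $f_n$ on the circle $s=\varrho e^{i(\pi/4+\theta)}$ with $\varrho=\sqrt{n/2}$. On this circle $-2iu=\varrho^2e^{2i\theta}+2\zeta\varrho e^{i\theta}$, where $\zeta=De^{-i\pi/4}$. Put $\tau=\varrho\theta$. Relative to its value at $\theta=0$, the exponent $-2iu-in\theta$ behaves as follows.
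\begin{enumerate}
\item At fixed $\tau$ it tends to $-2\tau^2+2i\zeta\tau$.
\item For $|\theta|\le\pi/2$ its real part is at most $-8\tau^2/\pi^2+2D|\tau|$.
\item On the other half circle the same bound holds with $\tau=\varrho(\theta-\pi)$, lowered by $2\sqrt2D\varrho$.
\end{enumerate}
Since $D>0$, the second half circle is negligible. So is the constant term in the bound on $|f|$. On the first half circle we use dominated convergence, and $\int e^{-2\tau^2+2i\zeta\tau}d\tau\ne0$. The same argument applies at $\delta=0$, so that
\begin{equation}
\frac{f_n(\delta)}{f_n(0)}=y_0\left(\varrho e^{i\pi/4}\right)^{-i\delta}[1+o(1)].
\end{equation}
The exact conversion probability for pure damping is therefore
\begin{equation}
\Prob(\delta,D)=\pi\delta\,e^{-\pi\delta/2}\lim_{n\to\infty}\left|\frac{f_n(\delta)}{f_n(0)}\right|^2, \label{explicit}
\end{equation}
with $f_n$ given by Eq.~(\ref{rec}). It holds for every adiabaticity and every $D>0$.

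The dual problem also yields a lower bound, by a flux balance of the kind used for resonant wave absorption \cite{Budden}. Still taking $R=0$, continue $Y_0$ through the upper half plane to the negative axis. The logarithm in Eq.~(\ref{origin}) gains $i\pi$, so the flux there is
\begin{equation}
j=1-\pi\kappa|y_0|^2=1-2\Prob.
\end{equation}
We compute the same flux at infinity. Expand $Y_0$ in the basis $Y_1$, $Y_2$. On the ray $\arg s=3\pi/4$ the solution $Y_1$ decays, while $Y_0$ and $Y_2$ grow with the same asymptotic form. Hence
\begin{equation}
Y_0=Y_2+e^{-\pi\delta}\,\Sigma\,Y_1
\end{equation}
for some constant $\Sigma(\delta,D)$, a Stokes multiplier. On the ray $\arg s=\pi$ the form (\ref{Yk}) holds for both $Y_1$ and $Y_2$, and $|e^{\pm i\Phi}|=e^{\mp\pi\delta}$. The two waves carry opposite flux and the cross terms cancel, so $j=e^{-2\pi\delta}-|\Sigma|^2$. Equating the two expressions gives
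\begin{equation}
\Prob(\delta,D)=\tfrac12\left(1-e^{-2\pi\delta}\right)+\tfrac12|\Sigma|^2. \label{square}
\end{equation}
The first term is Kayanuma's formula. The entire correction to the rate equation is thus a perfect square.

For the upper bound we vary $R$ and expand in quantum jumps, as in Ref.~\cite{Lucas}. At $R=2D$, Eq.~(\ref{master}) propagates $\rho$ as $K\rho K^\dagger$, where $K$ is the evolution operator of $H-iD\Pi$. This map preserves positivity, and so does $\rho\mapsto\Pi\rho\Pi$. On a finite interval, the Dyson series in the last term of (\ref{master}) therefore writes $n_b(t_1)$ as a power series in $2D-R$ with non-negative coefficients. Hence $\Prob$ is non-decreasing in $R$.

At $R=2D$ we have $q=1+\delta/u$ exactly, and (\ref{schr}) is the attractive Coulomb problem. Its Sommerfeld factor is $1/A=\pi\delta/(1-e^{-\pi\delta})$. Equation (\ref{dual}) gives $\Prob=1-e^{-\pi\delta}$, in agreement with Ref.~\cite{AS}. Combining this with Eq.~(\ref{square}), we obtain for all $\delta>0$, $D>0$ and $0\le R\le2D$
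\begin{equation}
\tfrac12\left(1-e^{-2\pi\delta}\right)\ \le\ \Prob\big|_{R=0}\ \le\ \Prob\ \le\ 1-e^{-\pi\delta}. \label{bounds}
\end{equation}
For $R=0$ this proves the numerical observation of Ref.~\cite{Ho}.

\section{Uniform solution for generic potentials}\label{generic}

We now set $R=0$ and let all coefficients vary on a time scale $L\ge2$:
\begin{equation}
\lambda=L\,g_\lambda(t/L),\qquad \beta=\beta_0\,g_\beta(t/L),\qquad D=D_0\,g_D(t/L). \label{profile}
\end{equation}
The shapes are fixed smooth functions on a compact interval with $0$ in its interior, and $t$ runs over the corresponding interval $[t_0,t_1]$. We assume that $g_\lambda(\tau)/\tau$, $g_\beta$ and $g_D$ are positive and equal to $1$ at $\tau=0$. The strengths $\beta_0>0$ and $D_0\ge0$ are unrestricted and may depend on $L$ in any way. The constants $c$, $C$, $C_1$, and those implied by $O$ and $\asymp$, depend only on the shapes.

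The mixing need not be small at the end points. We therefore prepare and measure the ensemble along the unit vector $\vec e\propto(\beta\lambda,0,\lambda^2+D^2)$ and study
\begin{equation}
F=\vec e(t_1)\cdot U(t_1,t_0)\,\vec e(t_0).
\end{equation}
The conversion probability is $(1-F)/2$. For $D=0$, $\vec e$ describes the matter eigenstate closest to $\nu_a$. In general $|\vec e-\hat z|\le|h|$, where $h=\beta/(\lambda+iD)$. Using pure flavor states instead thus changes $F$ by at most $|h(t_0)|+|h(t_1)|$.

We need the exponent of the usual rate equation \cite{BVW}, its value for the linear resonance, and a sign:
\begin{equation}
M=\int_{t_0}^{t_1}\frac{D\beta^2\,dt}{\lambda^2+\beta^2+D^2},\qquad
M_0=\frac{\pi D_0\beta_0^2}{w},\qquad
\eta=\begin{cases}+1,&D_0>\beta_0,\\-1,&D_0\le\beta_0.\end{cases}
\end{equation}
Here $w=(\beta_0^2+D_0^2)^{1/2}$ is the width of the resonance. We write $F_0=1-2\Prob(\frac12\beta_0^2,D_0)$, where $\Prob(\delta,0)=1-e^{-\pi\delta}$ is the Landau--Zener value.

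The new time variable $\mathrm{sgn}(t)\,(2\int_0^t\lambda\,dt')^{1/2}$ multiplies $\lambda$, $\beta$ and $D$ by a common smooth positive function of $t/L$, equal to $1$ at the resonance. It preserves the form (\ref{profile}) and leaves $F$ and $M$ unchanged. We may therefore assume $\lambda=t$. With $T=\min(w,|t_0|,t_1)$ we then have
\begin{equation}
M\asymp D_0\beta_0^2\,T/w^2. \label{Msize}
\end{equation}

{\it Depolarization.} We first show that a large $M$ erases the coherence vector. Consider a subinterval of $[-T,T]$ of length $\ell$, with $|\vec P|=1$ at its left end. On it $\int|\vec P_\perp|^2dt\le C/D_0$ by Eq.~(\ref{contract}). Moreover,
\begin{equation}
\beta P_z^2=-\frac d{dt}(P_yP_z)+\beta P_y^2+(\lambda P_x-DP_y)P_z.
\end{equation}
Since $|\lambda|$ and $D$ are $O(w)$, the last term is at most $\frac12\beta P_z^2+Cw^2|\vec P_\perp|^2/\beta_0$. Integrating and using $w^2\ge\beta_0D_0$, we get
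\begin{equation}
\int|\vec P|^2dt\le\frac{Cw^2}{\beta_0^2D_0}.
\end{equation}
As $|\vec P|$ does not increase, it is at least halved once $\ell=4Cw^2/(\beta_0^2D_0)$. By Eq.~(\ref{Msize}), the interval $[-T,T]$ contains at least $cM-1$ disjoint subintervals of this length. Hence
\begin{equation}
\|U(t_1,t_0)\|\le Ce^{-cM}, \label{decay}
\end{equation}
which is trivially true for $D_0=0$ as well.

{\it Wide resonances.} Next we show that for $T\ge2$
\begin{equation}
|F-\eta e^{-M}|\le C\,T^{-2}\ln^2T. \label{wide}
\end{equation}
If $M>C_1\ln T$ with $C_1$ large enough, this follows from (\ref{decay}). So assume $M\le C_1\ln T$.

Suppose first that $D_0\le\beta_0$. Then $\beta_0\ge cT$, and Eq.~(\ref{Msize}) gives $D_0\le CT^{-1}\ln T$. Let $\omega=(\lambda^2+\beta^2)^{1/2}$ and $\vec n=(\sin\Theta,0,\cos\Theta)=(\beta,0,\lambda)/\omega$. We use the trial function
\begin{equation}
\vec P_{\rm tr}=e^{-m}(\vec n+g\hat y),\qquad m=\int_{t_0}^tD\sin^2\Theta\,dt',\qquad g=-\frac{\dot\Theta+D\sin\Theta\cos\Theta}{\omega}.
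\end{equation}
Its residual is $\vec r=e^{-m}(\dot g+Dg\cos^2\Theta)\,\hat y$. From $\dot\Theta=(t\dot\beta-\beta)/\omega^2$ we obtain
\begin{equation}
|g|\le CG,\qquad |\dot g|\le C\left(\frac1\omega+\frac1L\right)G,\qquad G=\frac{\beta_0}{\omega^3}+\frac{D_0\beta_0}{\omega^2}.
\end{equation}
It follows that $\sup|g|+\int|\vec r\,|\,dt\le C(\beta_0^{-2}+D_0^2)$. At the end points $\vec e=\mathrm{sgn}(t)\,\vec n+O(D_0^2/L^2)$. Also $0\le m(t_1)-M\le CMD_0^2/\beta_0^2$. Equation (\ref{duhamel}) now gives $|F+e^{-M}|\le C(\beta_0^{-2}+D_0^2)$, which implies (\ref{wide}).

Suppose next that $D_0>\beta_0$, and put $\epsilon=\beta_0/D_0$. Equation (\ref{Msize}) gives $\epsilon^2\le CT^{-2}\ln T$. The combination $P_+=P_x+iP_y$ obeys $\dot P_+=(i\lambda-D)P_+-i\beta P_z$. We use the quasi-stationary trial function
\begin{equation}
(P_+,P_z)_{\rm tr}=e^{-m}(h,1),\qquad m=\int_{t_0}^t\frac{D\beta^2\,dt'}{\lambda^2+D^2}. \label{trial}
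\end{equation}
Its residual is purely transverse and equals $\frac d{dt}(he^{-m})$. Thus
\begin{equation}
\int|\vec r\,|\,dt\le\sup|h|+\int|\dot h|\,dt,\qquad
|\dot h|\le C\beta_0\left[\frac1{t^2+D_0^2}+\frac1{L\,(t^2+D_0^2)^{1/2}}\right], \label{hdot}
\end{equation}
and $\int|\vec r\,|\,dt=O(\epsilon)$. Integrating the equation for $P_+$ shows that $|P_+(t)|\le|P_+(t_0)|+\sup(\beta/D)$ whenever $|\vec P|\le1$. The adjoint solution with $\vec Q(t_1)=\vec e(t_1)$ therefore has $|\vec Q_\perp|=O(\epsilon)$ throughout. Since $\frac d{dt}(\vec Q\cdot\vec P_{\rm tr})=\vec Q\cdot\vec r$,
\begin{equation}
F=\vec e(t_1)\cdot\vec P_{\rm tr}(t_1)-\int_{t_0}^{t_1}\vec Q\cdot\vec r\,dt+\vec Q(t_0)\cdot\left[\vec e-\vec P_{\rm tr}\right](t_0).
\end{equation}
The first term is $e^{-m(t_1)}+O(\epsilon^2)$ and the second is $O(\epsilon^2)$. In the third, the bracket has transverse part $O(\epsilon)$ and $z$ component $O(\epsilon^2)$, so this term is $O(\epsilon^2)$ too. Finally $0\le m(t_1)-M\le C\epsilon^2M$. Hence $|F-e^{-M}|\le C\epsilon^2$, which completes the proof of (\ref{wide}).

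Applying (\ref{wide}) to the linear profile and letting $L\to\infty$ gives
\begin{equation}
|F_0-\eta e^{-M_0}|\le C\,w^{-2}\ln^2w,\qquad w\ge2. \label{widelin}
\end{equation}

{\it Narrow resonances.} We now compare the generic profile directly with the linear one. Let $\vec P$ and $\vec Q$ be the forward and adjoint solutions with $\vec P(t_0)=\vec Q(t_1)=\hat z$. The trial function (\ref{trial}) and the bounds (\ref{hdot}) do not require $D_0>\beta_0$. Used on $[t_0,t]$ with $t<0$, they give $|\vec P-\vec P_{\rm tr}|\le C\beta_0/|t|$ and $m\le C\beta_0^2D_0/|t|$. Therefore
\begin{equation}
|\vec P_\perp|\le\frac{C\beta_0}{|t|},\qquad |\vec P-\hat z|\le\frac{C(\beta_0+\beta_0^2D_0)}{|t|}\qquad(t<0), \label{tails}
\end{equation}
and the same bounds hold for $\vec Q$ at $t>0$. In particular, for constant $\beta$ and $D$, the element $U_{zz}(t_1,t_0)$ differs from its limit $F_0$ by at most $C(\beta_0+\beta_0^2D_0)/L$.

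To pass from constant to variable coefficients, interpolate with $\beta_\vartheta=\beta_0+\vartheta(\beta-\beta_0)$ and $D_\vartheta=D_0+\vartheta(D-D_0)$ for $0\le\vartheta\le1$. The preceding estimates are uniform in $\vartheta$. With $\vec N=\vec P\times\vec Q$,
\begin{align}
\partial_\vartheta U_{zz}&=\int_{t_0}^{t_1}\left[(\beta-\beta_0)N_x-(D-D_0)\,\vec P_\perp\cdot\vec Q_\perp\right]dt, \label{vary}\\
tN_x&=\dot N_y+\beta_\vartheta N_z-D_\vartheta(P_xQ_z+P_zQ_x). \label{Nx}
\end{align}
The second line follows from the equations of motion for $\vec P$ and $\vec Q$. Write $\beta-\beta_0=t\phi(t)$, so that $|\phi|\le C\beta_0/L$ and $|\dot\phi|\le C\beta_0/L^2$, and insert (\ref{Nx}) into (\ref{vary}). There are four terms to estimate.
\begin{enumerate}
\item The term with $\dot N_y$ is $O(\beta_0/L)$ after integration by parts.
\item By (\ref{tails}), $|N_z|\le|\vec P_\perp||\vec Q_\perp|\le C\min(1,\beta_0/|t|)$. The term with $N_z$ is therefore at most $C\beta_0^3L^{-1}\ln(2+L/\beta_0)$.
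\item By (\ref{contract}) and the Cauchy--Schwarz inequality, $\int D_\vartheta(|\vec P_\perp|+|\vec Q_\perp|)\,dt\le C(D_0L)^{1/2}$. The term with $D_\vartheta$ is therefore at most $C\beta_0(D_0/L)^{1/2}$.
\item The term with $D-D_0$ obeys the same bound, because $|D-D_0|\le CD_0|t|/L$ and $|t||\vec P_\perp||\vec Q_\perp|\le C\beta_0(|\vec P_\perp|+|\vec Q_\perp|)$.
\end{enumerate}
Since $|F-U_{zz}|\le C\beta_0/L$, we arrive at
\begin{equation}
|F-F_0|\le C\left[\frac{\beta_0+\beta_0^2D_0+\beta_0^3\ln(2+L/\beta_0)}{L}+\beta_0\Big(\frac{D_0}{L}\Big)^{1/2}\right]. \label{narrow}
\end{equation}

{\it Matching.} It remains to estimate $\Delta=F-F_0-\eta(e^{-M}-e^{-M_0})$. As $\Delta$ is bounded, we may assume that $L$ is large. If $w\ge L^{1/5}$, Eqs.~(\ref{wide}) and (\ref{widelin}) give $\Delta=O(L^{-2/5}\ln^2L)$.

If $w<L^{1/5}$, then $M\asymp M_0$. The integrand of $M$ differs from that of the linear profile by a relative amount $O(|t|/L)$. Including the tails outside $[t_0,t_1]$, we find $|M-M_0|\le CM_0(w/L)\ln(2+L/w)$. Hence $e^{-M}-e^{-M_0}=O(L^{-4/5}\ln L)$.

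For $M_0>C_1\ln L$, both $F$ and $F_0$ are $O(1/L)$ by (\ref{decay}). Otherwise $\beta_0^2D_0=wM_0/\pi\le CL^{1/5}\ln L$, and (\ref{narrow}) gives $F-F_0=O(L^{-2/5}\ln L)$.

In all cases, the conversion probability for the profiles (\ref{profile}) is therefore
\begin{equation}
\frac{1-F}{2}=\Prob\left(\tfrac12\beta_0^2,D_0\right)+\frac\eta2\left(e^{-M_0}-e^{-M}\right)+O\left(L^{-2/5}\ln^2L\right), \label{uniform}
\end{equation}
with an error constant independent of $\beta_0>0$ and $D_0\ge0$. The first term is the exact local probability (\ref{explicit}). The second accounts for the shape of the profile through the single integral $M$. The same expression covers adiabatic and non-adiabatic conversions, with weak or strong damping.

\section{Evaluation of the solution and limiting cases}\label{limits}

\subsection{The amplitude $A$}

Equation (\ref{explicit}) is a limit, and we have not bounded its rate of convergence. Guaranteed error bars follow instead from a Sonin-type monotonicity argument. For $s>0$ the function $q$ decreases to $1$. The quantity $E=x_{\rm reg}^2+qy_{\rm reg}^2$ satisfies
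\begin{equation}
E_u=q_u\,y_{\rm reg}^2\le0,\qquad (E/q)_u=-q_u\,x_{\rm reg}^2/q^2\ge0,
\end{equation}
and both $E$ and $E/q$ tend to $A$. For every $s>0$ and every admissible $R$ it follows that
\begin{equation}
\pi\delta\,\frac{E(s)}{q(s)}\le\Prob\le\pi\delta\,E(s).
\end{equation}
The relative width of this enclosure is $q-1\le2\delta/[s(s+D)]$. For $R=0$, $E(s)$ is given by the everywhere convergent series (\ref{fdef}).

\subsection{Limiting cases}

\begin{enumerate}
\item {\it The coherent limit.} Equation (\ref{explicit}) was derived for $D>0$, but setting $D=0$ provides a check. Only even $n$ survive, and the recursion produces Euler's product for the hyperbolic sine:
\begin{equation}
\pi\delta e^{-\pi\delta/2}\prod_{k\ge1}\left(1+\frac{\delta^2}{4k^2}\right)=2e^{-\pi\delta/2}\sinh\frac{\pi\delta}2=1-e^{-\pi\delta}.
\end{equation}
This is the Landau--Zener formula.

\item {\it The collision-dominated limit.} For $R=0$ and $D\to\infty$ at fixed $\delta$ we have $M_0\to2\pi\delta$. Equation (\ref{widelin}) gives $\Prob\to\frac12(1-e^{-2\pi\delta})$. Both outer bounds in (\ref{bounds}) are therefore optimal among bounds that depend on $\delta$ alone.

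\item {\it The adiabatic limit.} For $\beta\to\infty$ at fixed $\beta D$, Eq.~(\ref{widelin}) gives $\Prob\to\frac12(1+e^{-\pi\beta D})$, the known result for adiabatic passage with dephasing \cite{Lacour}. The rate equation has the correct exponent here, but it misses the reversal of the coherence vector expressed by $\eta=-1$.

\item {\it The sudden limit.} Let $R=0$. Equation (\ref{xy}) implies $(x^2+y^2)'=-2Bxy$. The limit (\ref{A}) is uniform for complex $\delta$ near $0$, so we may expand about $Y_{\rm reg}=(\cos u,\sin u)$. This gives $A=1-2\delta I+O(\delta^2)$ with $I=\int_0^\infty s^{-1}\sin2u\,ds$. The Fresnel integral $J=\int_0^\infty e^{2iu}ds$ obeys $\partial_DJ=-1-2iDJ$, and $\partial_DI=2\Re J$. Thus $I+|J|^2$ is independent of $D$ and equals its value $\pi/2$ at $D=0$. Hence
\begin{equation}
\Prob=\pi\delta-\pi^2\delta^2+2\pi\delta^2\left|\int_0^\infty e^{i(s^2+2Ds)}ds\right|^2+O(\delta^3),
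\end{equation}
which displays the square in Eq.~(\ref{square}). The first-order Magnus result of Ref.~\cite{HP}, $\Prob\simeq\sin^2\sqrt{\pi\delta}$, reproduces the leading term only.
\end{enumerate}

\subsection{Applications and open problems}

For a linear resonance, Eq.~(\ref{bounds}) can be restated as
\begin{equation}
1-\frac{\pi\delta}2\ \le\ \frac{1+e^{-\pi\delta}}2\ \le\ \frac{\Prob}{1-e^{-\pi\delta}}\ \le\ 1.
\end{equation}
This controls the use of the Landau--Zener probability in resonant sterile neutrino production \cite{Akita,Chun}. Within the model (\ref{master}), it overestimates the yield by a fraction of at most $\pi\delta/2$, and never by more than a factor of two. No assumption on the collision rate or on quasi-stationarity is needed.

Several restrictions remain. We have treated one momentum mode in a prescribed potential, so scattering between modes and the feedback of lepton number on $V$ are not included. Equations (\ref{explicit}) and (\ref{uniform}) require $R=0$, and the latter assumes a single simple resonance. The error in (\ref{uniform}) is absolute rather than relative. We have not computed its constant and do not claim that the exponent $2/5$ is optimal.

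\section{Conclusions}

We have included decoherence in the coherence vector description of resonant two-flavor conversion without expanding in the adiabaticity or the damping. For a linear resonance the QKE are dual to a radial scattering problem. Its Sommerfeld factor determines the conversion probability, and for pure damping a three-term recursion evaluates it. Flux balance shows that the probability exceeds the rate equation value by a perfect square, and positivity bounds it above by the Landau--Zener value.

For generic potentials with pure damping, the exact local probability and one integral over the profile determine the result, with an error that is uniform in mixing and damping. For the conversion probability, this single formula replaces the separate adiabatic and non-adiabatic approximations of Ref.~\cite{HP} and extends them to the collisional regime.

\end{document}
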